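\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wed}{wedge}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Wedge operations and the failure of projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 52B20, 52B35}
\keywords{toric manifold, projective toric variety, simplicial wedge, Gale duality}

\begin{abstract}
Choi and Park proved that a characteristic map over a wedge of a simplicial sphere $K$ gives a toric manifold if and only if its two projections to $K$ do. They asked whether the same is true of projective toric manifolds. We answer this in the negative. For $K$ of dimension $n-1$ and Picard number $\rho$, we prove the following.
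\begin{enumerate}
\item Counterexamples exist for all $n\ge3$ and $\rho\ge6$. The first is a toric fourfold of Picard number six. Its dimension is minimal, and so is its Picard number in that dimension.
\item For $\rho\le4$, one projective projection already forces projectivity, in every dimension and for any number of wedges. This stronger statement holds exactly when $n\le2$ or $\rho\le4$.
\item Projectivity over an iterated wedge of a $2$-sphere cannot be tested on a bounded number of wedges at a time.
\end{enumerate}
The original question remains open only for $\rho=5$ and $n\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{toric manifold} is a smooth complete toric variety. Toric manifolds of dimension $n$ correspond to complete non-singular fans in $\R^n$. Such a fan is recorded by its \emph{characteristic map} $(K,\lambda)$, where $K$ is a simplicial $(n-1)$-sphere on $[m]=\{1,\dots,m\}$ and $\lambda_i\in\Z^n$ is the primitive generator of the $i$th ray. The number $\Pic(K)=m-n$ is the Picard number of the manifold.

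For a tuple $J=(j_1,\dots,j_m)$ of positive integers, the complex $K(J)$ of \cite{BBCG} has $j_i$ copies of each vertex $i$. Its minimal non-faces arise from those of $K$ by replacing each vertex with all of its copies. We have $\Pic(K(J))=\Pic(K)$. Doubling a single vertex $v$ into $v_1,v_2$ gives the \emph{wedge} $\wed_v(K)$, and every $K(J)$ is an iterated wedge.

If $\Lambda$ is a characteristic map and $\tau$ is a face, the \emph{projection} $\proj_\tau\Lambda$ is the characteristic map on the link of $\tau$ obtained by dividing the lattice by the span of $\Lambda(\tau)$. When $\tau\in K(J)$ consists of all copies but one of each vertex, the link is $K$, and we speak of a \emph{projection to $K$}. Our starting point is the main theorem of Choi and Park.

\begin{theorem}[{\cite[Theorem~1.1]{CP}}]\label{thm:CP}
Let $K$ be the underlying sphere of a complete simplicial fan, and let $\Lambda$ be a characteristic map over $\wed_v(K)$ with $\{\Lambda(v_1),\Lambda(v_2)\}$ unimodular. Then $\proj_{v_1}\Lambda$ and $\proj_{v_2}\Lambda$ determine $\Lambda$. Each of the properties of being non-singular, being positively oriented, and giving a fan holds for $\Lambda$ exactly when it holds for both projections.
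\end{theorem}

This theorem was developed into a classification method in \cite{CP2}, and Choi, Jang and Vall\'ee \cite{CJV} used the method to classify toric manifolds of Picard number four.

Projectivity is missing from the list. The projections of a toric manifold are closed subvarieties, so they are projective when the manifold is. The converse fails for singular varieties \cite[Example~7.1]{CP}. For manifolds it was posed in \cite[Question~7.2]{CP} and again in \cite[Question~1.2]{CP3}.

\begin{question}[Choi--Park]\label{q}
Is a toric manifold over $\wed_v(K)$ projective whenever both of its projections to $K$ are projective?
\end{question}

The positive cases that we know of concern spheres over which every toric manifold is projective. These are joins of boundaries of simplices (see \cite[Section~6]{CP}), spheres of Picard number at most three (Kleinschmidt and Sturmfels \cite{KS}), and iterated wedges of polygons \cite[Theorem~1.1]{CP3}. Our main result answers Question~\ref{q} and describes when projectivity can be added to Theorem~\ref{thm:CP}.

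\begin{theorem}\label{thm:main}
Let $n$ and $\rho$ be positive integers, and let $K$ denote a simplicial $(n-1)$-sphere with $\Pic(K)=\rho$.
\begin{enumerate}
\item If $n\le2$ or $\rho\le4$, then for every $K$ and $J$, a toric manifold over $K(J)$ is projective if and only if at least one of its projections to $K$ is projective.
\item If $n\ge3$ and $\rho\ge5$, then for some $K$ and $v$ there is a non-projective toric manifold over $\wed_v(K)$ with exactly one projective projection to $K$.
\item If $n=3$ and $\rho=5$, then for every $K$ and $v$, a toric manifold over $\wed_v(K)$ is projective if and only if both of its projections to $K$ are projective.
\item If $n\ge3$ and $\rho\ge6$, then for some $K$ and $v$ there is a non-projective toric manifold over $\wed_v(K)$ whose two projections to $K$ are both projective.
\end{enumerate}
\end{theorem}

The new case of (1) is $\rho=4$, the first Picard number at which non-projective toric manifolds exist \cite{Oda}. It reduces the projectivity of any toric manifold of Picard number four to that of a single projection to one of the $59$ seeds of \cite{CJV}. By (2), the range in (1) is exact. By (1), (3) and (4), the least dimension of a counterexample to Question~\ref{q} is four, and the least Picard number in that dimension is six. We do not decide Question~\ref{q} for $\rho=5$ and $n\ge4$. The theorem decides it for every other pair $(n,\rho)$.

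The existence of a toric manifold over $K(J)$ with given projections can be checked two wedges at a time \cite{CP2}. No such bounded test exists for projectivity. For a fixed vertex $v$, let $K[k]$ be the complex $K(J)$ with $k$ copies of $v$ and one copy of every other vertex.

\begin{theorem}\label{thm:iter}
For every $k\ge2$ there are a $2$-sphere $K$ with $\Pic(K)=3k+2$, a vertex $v$, and a non-projective toric manifold over $K[k]$ whose $k$ projections to $K[k-1]$ are all projective. No such manifold exists, in any dimension, when $\Pic(K)<k$.
\end{theorem}

In Section~\ref{sec:wedge} we describe toric manifolds over a wedge by piecewise linear shears, and in Section~\ref{sec:proj} we express projectivity in these terms. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:four}, parts (2) and (4) in Section~\ref{sec:ex}, and part (3) in Section~\ref{sec:five}. Section~\ref{sec:iter} contains the proof of Theorem~\ref{thm:iter}.

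\section{Toric manifolds over a wedge}\label{sec:wedge}

All fans are complete and simplicial. Let $(K,\lambda)$ be a fan in $N_\R$, where $N\cong\Z^n$. We identify $f\in\R^m$ with the function on $N_\R$ that is linear on each cone and has $f(\lambda_i)=f_i$. For a maximal face $\sigma$ of $K$, let $f_\sigma$ be the linear form that agrees with $f$ on the cone of $\sigma$, and put
\[
 f(\sigma,j)=f_j-f_\sigma(\lambda_j).
\]
The function $f$ is convex if and only if all $f(\sigma,j)$ are non-negative. We call $f$ \emph{ample} if $f(\sigma,j)>0$ whenever $j\notin\sigma$.

We use the following standard facts from \cite[Chapter~6]{CLS}. The fan is projective if and only if it has an ample vector $h$. A vector $h$ is ample if and only if
\[
 P_h=\{u\in N_\R^*\mid x_i(u)\ge0\text{ for all }i\},\qquad x_i(u)=\langle u,\lambda_i\rangle+h_i,
\]
is a simple $n$-polytope with facets $F_i=P_h\cap\{x_i=0\}$, in which a set of facets meets exactly when it is a face of $K$. If the fan is non-singular, all faces of $P_h$ are Delzant polytopes, that is, their normal fans are non-singular.

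\begin{lemma}\label{lem:ineq}
Suppose that $\sum_{i\in I}\alpha_i\lambda_i=\sum_{j\in\tau}\beta_j\lambda_j$, where $I$ is a non-face, $\tau$ is a face, and all $\alpha_i>0$. Then $\sum_{I}\alpha_ih_i>\sum_{\tau}\beta_jh_j$ for every ample $h$.
\end{lemma}
\begin{proof}
Apply $h_\sigma$ to the relation, where $\sigma$ is a maximal face containing $\tau$.
\end{proof}

\begin{definition}
Let $(K,\lambda)$ be a non-singular fan. A \emph{shear at $v$} is a vector $c\in\Z^m$ with $c_\sigma(\lambda_v)=0$ for all maximal faces $\sigma$. Equivalently, the function $c$ is invariant under translation by $\R\lambda_v$. We put $\lambda^c_i=\lambda_i+c_i\lambda_v$.
\end{definition}

The map $x\mapsto x+c(x)\lambda_v$ has inverse $x\mapsto x-c(x)\lambda_v$, and on each cone it agrees with an automorphism of $N$. Hence $(K,\lambda^c)$ is again a non-singular fan. For $n=2$ these are the shifts of \cite[Section~3]{CP3}. Piecewise linear maps of this form also appear in the theory of mutations \cite{ACGK}.

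\begin{proposition}\label{prop:shear}
Let $(K,\lambda)$ be a non-singular fan, and let $c^1,\dots,c^k$ be shears at $v$. In the lattice $(N\oplus\Z^k)/\Z(\lambda_v,-1,\dots,-1)$, put
\[
 \Lambda(v_j)=[0,e_j],\qquad \Lambda(i)=[\lambda_i,c_i^1,\dots,c_i^k]\quad(i\ne v).
\]
Then $(K[k],\Lambda)$ is a non-singular fan, denoted by $\Sigma(c^1,\dots,c^k)$. Its projection with respect to $v_j$ is obtained by omitting $c^j$, and its projections to $K$ are $\lambda^{c^1},\dots,\lambda^{c^k}$.

Conversely, every non-singular fan $(\wed_v(K),\Lambda)$ is isomorphic to $\Sigma(0,c)$ for some shear $c$ of $\lambda=\proj_{v_2}\Lambda$ at $v$.
\end{proposition}
\begin{proof}
The description of the projections follows from the definition, using the isomorphism $[x,t]\mapsto x+t\lambda_v$ when $k=1$. Each maximal face of $K[k]$ omits at most one $v_j$. Its vectors form a lattice basis because this is so in the corresponding projection to $K$. Theorem~\ref{thm:CP} and induction on $k$ show that $\Lambda$ gives a fan.

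For the converse, choose an integral form $t$ with $t(\Lambda(v_1))=-1$ and $t(\Lambda(v_2))=1$. Together with the projection along $\Lambda(v_2)$, it identifies the lattice with $N\oplus\Z$ so that
\begin{equation}\label{eq:normal}
 \Lambda(v_1)=(\lambda_v,-1),\qquad \Lambda(v_2)=(0,1),\qquad \Lambda(i)=(\lambda_i,c_i)\quad(i\neq v)
\end{equation}
for some integers $c_i$. Put $c_v=0$, and let $\sigma$ be a maximal face of $K$. If $v\in\sigma$, then $c_\sigma(\lambda_v)=0$.

If $v\notin\sigma$, then $\sigma\cup\{v_1\}$ and $\sigma\cup\{v_2\}$ span adjacent non-singular cones. The integral form $t-c_\sigma$ vanishes on their common wall and equals $1$ on $\Lambda(v_2)$. It therefore equals $-1$ on $\Lambda(v_1)$, which again gives $c_\sigma(\lambda_v)=0$. So $c$ is a shear. The map $[x,t_1,t_2]\mapsto(x+t_1\lambda_v,t_2-t_1)$ takes $\Sigma(0,c)$ to \eqref{eq:normal}.
\end{proof}

\section{Shears and projectivity}\label{sec:proj}

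The next criterion is \cite[Proposition~5.9]{CP}, with ample vectors in place of Shephard diagrams.

\begin{proposition}\label{prop:common}
The fan $\Sigma(c^1,\dots,c^k)$ is projective if and only if some $h\in\R^m$ with $h_v=0$ is ample for all of $\lambda^{c^1},\dots,\lambda^{c^k}$.
\end{proposition}
\begin{proof}
Adding a linear form does not affect ampleness. So it suffices to consider vectors $\tilde h$ on $K[k]$ that vanish on the face $\{v_1,\dots,v_k\}$. These correspond to vectors $h\in\R^m$ with $h_v=0$.

On a maximal face containing every $v_l$ with $l\ne j$, the linear form of $\tilde h$ descends to the projection $\lambda^{c^j}$. The ampleness inequalities for $\tilde h$ at these faces are thus the ampleness inequalities for $h$ on $\lambda^{c^j}$. Every maximal face is of this kind for some $j$.
\end{proof}

In particular, Ewald's \emph{canonical extension} $\Sigma(0,0)$ is projective if and only if $\lambda$ is \cite{Ewa}.

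\begin{definition}
A shear $c$ at $v$ is \emph{tame} if $c=g'-g''$, where $g',g''\in\R^m$ are convex and invariant under translation by $\R\lambda_v$.
\end{definition}

Convex shears and concave shears are tame.

\begin{lemma}\label{lem:tame}
If $\lambda$ is projective and $c$ is tame, then $\Sigma(0,c)$ is projective.
\end{lemma}
\begin{proof}
For the fan $\lambda^c$, the linear form of $f\in\R^m$ on $\sigma$ is $f_\sigma-f_\sigma(\lambda_v)c_\sigma$. Hence $f$ is ample for $\lambda^c$ if and only if
\[
 f(\sigma,j)-f_\sigma(\lambda_v)\,c(\sigma,j)>0\qquad\text{for all }\sigma\text{ and }j\notin\sigma,
\]
where all terms are computed on $\lambda$. Let $h$ be ample for $\lambda$ with $h_v=0$, and put $g=g'+g''$. Then $g_\sigma(\lambda_v)=0$ and $g(\sigma,j)\ge|c(\sigma,j)|$. For $t\ge\max_\sigma|h_\sigma(\lambda_v)|$, the vector $f=h+tg$ vanishes at $v$ and is ample for both $\lambda$ and $\lambda^c$. Now apply Proposition~\ref{prop:common}.
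\end{proof}

\section{Application: Picard number at most four}\label{sec:four}

\begin{proposition}\label{prop:four}
Every shear of a projective non-singular fan $(K,\lambda)$ with $\Pic(K)\le4$ is tame.
\end{proposition}

We first use Gale duality to turn this into a problem in dimension at most three. Let $c$ be a shear at $v$, and put
\[
 L=\{x\in N_\R\mid c(y+tx)=c(y)+tc(x)\text{ for all }y\in N_\R,\ t\in\R\}.
\]
This is a subspace containing $\lambda_v$, and $c$ is linear on it.

Suppose that $x\in L$ lies in the relative interior of a cone $\tau$. For $y\in N_\R$, $w\in\spn\tau$ and large $t$, the points $y+tx$ and $y+w+tx$ lie in one maximal cone $\sigma\supset\tau$. Thus $c(y+w)-c(y)=c_\sigma(w)$. This is linear in $w$ and does not depend on $\sigma\supset\tau$, so $\spn\tau\subset L$. It follows that $L$ is a union of cones. In particular the vectors indexed by $A=\{i\mid\lambda_i\in L\}$ positively span $L$, and $|A|\ge\dim L+1$.

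Subtract from $c$ a linear form extending $c|_L$. This does not affect tameness, and the integrality of $c$ will not be used. Now $c$ is invariant under $L$, so $c_i=0$ for $i\in A$ and $c_\sigma\in L^\perp$ for all $\sigma$. We may assume $L\neq N_\R$.

Put $B=[m]\setminus A$, and embed $L^\perp$ in $\R^B$ by $u\mapsto(\langle u,\lambda_i\rangle)_{i\in B}$. Let $\Gamma$ be the quotient, let $d_i\in\Gamma$ be the images of the coordinate vectors, and let $\Gamma_\Z$ be the lattice that they generate. Then
\begin{equation}\label{eq:r}
 r:=\dim\Gamma=\Pic(K)-(|A|-\dim L)\le3.
\end{equation}
By completeness, no non-zero $u\in L^\perp$ is non-negative on all $\lambda_i$. Hence the cone $E=\pos\{d_i\mid i\in B\}$ is strongly convex. The vector $\gamma=\sum_Bc_id_i$ is non-zero, since $c$ is not linear.

Fix an ample $h$, and let $Q\subset L^*$ be the polytope given by $\langle w,\lambda_i\rangle+h_i\ge0$ for $i\in A$. The formula $\eta(u|_L)=\sum_Bx_i(u)d_i$ defines an affine map $\eta\colon L^*\to\Gamma$. The map $u\mapsto(u|_L,(x_i(u))_{i\in B})$ identifies $P_h$ with
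\begin{equation}\label{eq:P}
 \Bigl\{(w,x)\in Q\times\R_{\ge0}^B\Bigm|\sum_Bx_id_i=\eta(w)\Bigr\}.
\end{equation}
Put $\Pi=\eta(Q)$. A cone $C_I=\pos\{d_i\mid i\in I\}$ is \emph{active} if the $d_i$, $i\in I$, are linearly independent and $C_I$ meets $\Pi$. An \emph{active wall} is an active cone of dimension $r-1$.

\begin{lemma}\label{lem:active}
The following hold.
\begin{enumerate}
\item The span of every active cone contains $\gamma$.
\item If an active cone contains a vertex of $\Pi$, then its generators form a basis of $\Gamma_\Z$.
\item If there are $g\in\Gamma$ and $\varepsilon>0$ such that $g$ and $g+\varepsilon\gamma$ lie in all active cones, then $c$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\eta(w)\in C_I$ with $w\in Q$, then \eqref{eq:P} has a point $(w,x)$ with $x_i=0$ for $i\in B\setminus I$. So $B\setminus I$ lies in a maximal face $\sigma$ of $K$. As $c_\sigma\in L^\perp$, we have $\gamma=\sum_Bc(\sigma,i)d_i$, and only terms with $i\in I$ can be non-zero.

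(2) Here $w$ may be taken to be a vertex of $Q$. Then $\sigma$ can be chosen to contain also a set $\alpha\subset A$ whose vectors form a basis of $L$. Counting gives $|I|=r$ and $\sigma=\alpha\cup(B\setminus I)$. For $j\in B\setminus I$, the form that is $1$ on $\lambda_j$ and $0$ on the rest of $\sigma$ is integral and lies in $L^\perp$. It expresses $d_j$ as an integral combination of the $d_i$, $i\in I$.

(3) Lift $g$ to a vector $\hat g\in\R^m$ that vanishes on $A$, and let $\sigma$ be a maximal face. The corresponding vertex of $P_h$ and Carath\'eodory's theorem give an active cone $C_I$ with $I\subset B\setminus\sigma$. Since $g\in C_I$, there is $u\in L^\perp$ such that the numbers $\hat g_i-\langle u,\lambda_i\rangle$ are non-negative and vanish outside $I$. Thus $\hat g_\sigma=u$. So $\hat g$ is convex and invariant under $L$. The same argument applies to $\hat g+\varepsilon c$.
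\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
We use the following observation several times. Let $C_I$ be active, and write $\xi_i$, $i\in I$, for the coordinates on its span. Suppose that $C_{I\setminus\{i\}}$ is inactive for all $i$ in a subset $S\subset I$. Then
\begin{equation}\label{eq:clopen}
 \Pi\cap C_I=\{\xi\in\Pi\cap\spn C_I\mid \xi_i\ge0\text{ for }i\in I\setminus S\},
\end{equation}
and $\xi_i>0$ on this set for $i\in S$. Indeed, the left side is a non-empty open and closed subset of the convex set on the right. By Lemma~\ref{lem:active}(1), we can always take $S$ to be the set of $i\in I$ at which $\gamma$ has a non-zero coordinate.

\emph{Case 1: the active walls span at most one hyperplane.} If there is no active wall, then every active cone has dimension $r$ and contains $\Pi$. Take any $g\in\Pi$.

Otherwise let $H$ be the hyperplane. No cone of dimension at most $r-2$ is active, because it would lie in active walls with different spans. So every active wall contains $\Pi\cap H$, by \eqref{eq:clopen}. An active cone of dimension $r$ either contains $\Pi$ or has an active wall as a face. Take any $g\in\Pi\cap H$.

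In both situations $g$ is a point of $\Pi$ lying in all active cones. In each of them, its coordinates are positive wherever those of $\gamma$ are non-zero. Thus Lemma~\ref{lem:active}(3) applies for small $\varepsilon$.

\emph{Case 2: the active walls span at least two hyperplanes.} These hyperplanes contain $\gamma$, so $r=3$. A bar will denote the image in the plane $\Gamma/\R\gamma$.

We first show that every active wall contains $\gamma$ or $-\gamma$. Suppose that an active wall $\pos(a,a')$, with span $H$, contains neither. Then $\gamma$ has coordinates of opposite signs in the basis $a,a'$, so $\bar a$ and $\bar a'$ are non-zero and point in the same direction. Choose $\xi\in\Pi$ on an active wall with span $H'\ne H$. By \eqref{eq:clopen}, the set $\Pi\cap H$ lies in the relative interior of $\pos(a,a')$, which misses $H\cap H'=\R\gamma$. So $\xi\notin H$, and some generator $b$ of the second wall lies strictly on the same side of $H$ as $\xi$. Applying \eqref{eq:clopen} to $\pos(a,a',b)$ gives $\xi=sa+s'a'+tb$ with $s,s'>0$. Then $\bar\xi\notin\R\bar b=\bar H'$, a contradiction.

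Since $E$ is strongly convex, we may replace $c$ by $-c$ if necessary and assume that every active wall contains $\gamma$. Every active ray then contains $\gamma$ too. We claim that all active cones contain $\gamma$. Lemma~\ref{lem:active}(3) with $g=\gamma$ will then finish the proof.

Suppose that a three-dimensional active cone $C$ does not contain $\gamma$. None of its walls is active, so $\Pi$ lies in its interior. Also $-\gamma\notin C$, because $-\gamma\notin E$. Hence $\bar C$ is a strongly convex cone $\pos(\bar f,\bar f')$, where $f$ and $f'$ are two of the generators of $C$, and $\bar\Pi$ lies in its interior.

Let $\pos(a,a')$ be any active wall, and let $\nu$ be a primitive integral form on $\Gamma_\Z$ vanishing on it. The image of $\ker\nu$ is a line through the interior of $\bar C$. We can therefore choose the sign of $\nu$ so that $\nu(f)>0>\nu(f')$.

The wall $\pos(a,f)$ is inactive. Otherwise its span would contain $\gamma$ and would project onto the line $\R\bar f$, which misses $\bar\Pi$. Likewise $\pos(a',f)$ is inactive. By \eqref{eq:clopen},
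\[
 \Pi\cap\{\nu\ge0\}\subset\pos(a,a',f).
\]
In particular $\Pi\cap\ker\nu\subset\pos(a,a')$, so by Lemma~\ref{lem:active}(2) no vertex of $\Pi$ lies in $\ker\nu$. As $\Pi$ meets $\ker\nu$, it has vertices on both sides. Thus $\pos(a,a',f)$ contains a vertex of $\Pi$, and Lemma~\ref{lem:active}(2) gives $\nu(f)=1$. In the same way $\nu(f')=-1$.

The vectors $f,f',\gamma$ form a basis of $\Gamma$, and $\nu$ takes the values $1,-1,0$ on them. So $\nu$ is the same for all active walls, contrary to the assumption of Case~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Only the `if' part needs proof. For $n=1$ the manifold is a projective space, and for $n=2$ it is projective by \cite[Theorem~1.1]{CP3}. Let $\rho\le4$. The given projection from $K(J)$ to $K$ is a composite of projections that each undo one wedge, and all the intermediate spheres have Picard number $\rho$. Starting from $K$, projectivity passes through each step by Proposition~\ref{prop:shear}, Proposition~\ref{prop:four} and Lemma~\ref{lem:tame}.
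\end{proof}

\section{Application: Non-projective toric manifolds over wedges}\label{sec:ex}

Our examples come from polytopes that lie between a convex floor and a concave ceiling over a rectangle. The crease of the ceiling forces the rectangle to be narrow. Each of two floors fits over a narrow rectangle, but they can share an ample vector only over a wide one.

\begin{example}\label{ex:six}
Over the rectangle $0\le x\le3$, $0\le z\le5$, define two polytopes by
\begin{align*}
 P&:\quad \max(0,\ z-3-x,\ 1-x)\le y\le\min(7,\ 8+x-z),\\
 P'&:\quad \max(0,\ 1-x,\ 2-x-z)\le y\le\min(7,\ 8+x-z).
\end{align*}
Their inward normals are the columns of
\[
 \left(\begin{array}{rrrrrrrcc}
 1&2&3&4&5&6&7&8&9\\ \hline
 0&0&1&-1&0&1&0&1&1\\
 0&0&0&0&-1&-1&1&1&1\\
 1&-1&0&0&0&-1&0&s-1&s
 \end{array}\right),
\]
with $s=0$ for $P$ and $s=1$ for $P'$. The top row gives the labels.

Both floors are at most $2$, and the ceiling is at least $3$. In the $(x,z)$-plane, the crease of the ceiling joins $(0,1)$ to $(3,4)$. The creases of the floor of $P$ join $(1,4)$ to $(1,0)$, $(0,4)$ and $(2,5)$. Those of $P'$ join $(1,1)$ to $(2,0)$, $(0,1)$ and $(1,5)$. So both polytopes are simple, and both have the vertices
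\begin{gather*}
 135,\ 145,\ 236,\ 246,\ 356,\ 456,\\
 139,\ 147,\ 179,\ 238,\ 247,\ 278,\ 389,\ 789.
\end{gather*}
Let $K$ be the $2$-sphere with these triangles, so that $\Pic(K)=6$. All fourteen determinants are $\pm1$.

Let $\lambda$ be the normal fan of $P$. Put $c_8=c_9=1$ and $c_i=0$ otherwise. The form $c_\sigma$ is the second coordinate on $139$, $238$ and $389$. It is the first coordinate on $179$, $278$ and $789$, and it is zero on the other triangles. So $c$ is a shear at $1$, and $\lambda^c$ is the normal fan of $P'$. Thus $\Sigma(0,c)$ is a non-singular fan over $\wed_1(K)$ whose two projections are projective.

Suppose that $h$ is ample for both $\lambda$ and $\lambda^c$. We have
\begin{equation}\label{eq:three}
 \lambda_1+\lambda_6=\lambda_3+\lambda_5,\qquad
 \lambda_2+\lambda_5=\lambda_4+\lambda_6,\qquad
 \lambda_4+\lambda_8=\lambda_2+\lambda_7,
\end{equation}
and $\lambda^c_3+\lambda^c_7=\lambda^c_8$. In each relation the left side is a non-face and the right side is a face. Lemma~\ref{lem:ineq} gives
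\begin{align*}
 h_1+h_6&>h_3+h_5,& h_2+h_5&>h_4+h_6,\\
 h_4+h_8&>h_2+h_7,& h_3+h_7&>h_8.
\end{align*}
The sum of these inequalities is $h_1>0$. By Proposition~\ref{prop:common}, the fan $\Sigma(0,c)$ is not projective.
\end{example}

\begin{example}\label{ex:five}
Omit inequality $9$ from $P'$. The floor becomes $\max(0,1-x)$. The new sphere $K^\circ$ has the triangles $138$ and $178$ in place of the four triangles containing $9$, and $\Pic(K^\circ)=5$. The normal fan $\mu=(\lambda^c_1,\dots,\lambda^c_8)$ is non-singular and projective.

Put $c'_8=-1$ and $c'_i=0$ otherwise. This is a shear of $\mu$ at $1$, since every triangle containing $8$ contains $1$ or $2$. We have $\mu^{c'}=(\lambda_1,\dots,\lambda_8)$. For this fan, Lemma~\ref{lem:ineq} applies to the relations \eqref{eq:three} and to $\lambda_3+\lambda_7=\lambda_1+\lambda_8$. The four inequalities add up to $0>0$. So $\mu^{c'}$ is not projective, and the fan $\Sigma(0,c')$ over $\wed_1(K^\circ)$ has exactly one projective projection.
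\end{example}

Non-projective toric threefolds of Picard number five, and this way of detecting them, are classical; see \cite[Section~9]{Oda}, \cite{FP} and \cite{FS}. What we need from Example~\ref{ex:five} is that one of them is a shear of a projective threefold.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (4)]
The examples settle $(n,\rho)=(3,5)$ in (2) and $(n,\rho)=(3,6)$ in (4).

To increase $\rho$, subdivide a maximal cone of the three-dimensional fan at the sum of its generators. The shear, as a function, is still a shear, and the sheared fan undergoes the corresponding subdivision. These subdivisions are blow-ups of points, so they preserve non-singularity and projectivity. Edges and non-edges among the old vertices are unchanged, so the four inequalities remain valid. Repeating this step gives every larger $\rho$ with $n=3$.

To increase $n$, take the canonical extension of the fan over $\wed_1(K)$ at a vertex $w\ne1_1,1_2$. It is a fan over $\wed_1(\wed_w(K))$. By \eqref{eq:normal} with $c=0$, its projections with respect to $1_1$ and $1_2$ are the canonical extensions of the former projections. Canonical extension preserves the Picard number, projectivity and non-projectivity. Repeating this step gives every $n\ge3$.
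\end{proof}

\section{Application: Two-spheres of Picard number five}\label{sec:five}

By Proposition~\ref{prop:shear} and Lemma~\ref{lem:tame}, part (3) of Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:five}
Let $K$ be a $2$-sphere with eight vertices, and let $c$ be a shear at $v$ of a non-singular fan $(K,\lambda)$. If $\lambda$ and $\lambda^c$ are both projective, then $c$ is tame.
\end{proposition}

We use the fact that every Delzant quadrilateral or pentagon has a pair of parallel edges. Indeed, its surface is a Hirzebruch surface or a blow-up of one.

\begin{proof}
Suppose that $c$ is not tame. Take $\lambda_v=(0,0,1)$, and let a bar denote projection to the first two coordinates. Then $c$ is a function on $\R^2$ that is linear on the image $\bar\sigma$ of each maximal cone. Let $P=P_h$, where $h$ is ample and $h_v=0$. The height $z=x_v$ ranges over an interval $[0,T]$ on $P$, and we write $P_z$ for the slice at height $z$.

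\emph{Step 1: permanent rays.} Call a ray $\R_{\ge0}x$ in $\R^2$ \emph{permanent} if $x$ lies in the interior of no $\bar\sigma$. The permanent rays are the same for $\lambda$ and $\lambda^c$. The normal cone of a slice at a point is the image of the normal cone of $P$ at that point. So a ray is permanent if and only if, on every slice, $x$ attains its minimum along a segment of positive length.

The function $c$ is linear on each sector between consecutive permanent rays. A piecewise linear function on $\R^2$ that bends along at most two rays is convex or concave. So there are at least three permanent rays. It follows that every slice is a polygon. In particular the top $P_T$ is a facet, as is the bottom $P_0$. We call the other six facets \emph{side facets}, and the \emph{ray} of a side facet $F_i$ is $\R_{\ge0}\bar\lambda_i$.

If the permanent rays lay in no closed half-plane, they would be the rays of a complete plane fan, and each $\bar\sigma$ would lie in one of its cones. An ample function $g$ on that plane fan would show that $c=(c+tg)-tg$ is tame, for large $t$. Hence two consecutive permanent rays bound an open sector $U$ of angle at least $\pi$.

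If the angle is $\pi$, there are at least four permanent rays. For suppose there were three. After subtracting a linear form, $c$ would vanish on the closure of $U$. It would then be linear on the opposite half-plane, and so be convex or concave.

\emph{Step 2: outer facets.} Call a side facet \emph{outer} if its ray lies in $U$. Every slice has an edge on an outer facet. Since $U$ contains no permanent ray, convexity of the facets gives the following.
\begin{enumerate}
\item[(a)] No outer facet meets both the bottom and the top.
\item[(b)] An outer facet meeting the bottom and an outer facet meeting the top do not share a horizontal edge.
\end{enumerate}
For (b), note that two side facets sharing a horizontal edge have the same ray.

By (a) there are at least two outer facets. If the angle of $U$ exceeds $\pi$, there are at least three. This is clear unless the bottom meets just one outer facet $F_w$ and the top meets just one outer facet $F_{w'}$. In that case $\bar\lambda_w=\bar\lambda_{w'}$, because the Delzant condition fixes the determinants of these vectors with the two primitive vectors bounding $U$. Their common ray is not permanent. So some slice has no edge with this normal, and that slice has an edge on a third outer facet.

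Every permanent ray is the ray of a side facet, and there are only six side facets. So there are exactly two outer facets if the angle is $\pi$, and exactly three otherwise. The other side facets correspond bijectively to the permanent rays, and each has an edge on every slice.

Let $F_a$ and $F_b$ be the facets whose rays bound $U$. They are disjoint, since their edges are not consecutive on any slice. Call the remaining non-outer side facets \emph{inner}. Let $F_o$ and $F_{o'}$ be the two horizontal facets, in either order. The cycle $o,a,o',b$ bounds a disc in $K$ whose interior vertices are the outer ones.

\emph{Step 3: quadrilaterals.} Suppose that a side facet $F_w$ is a quadrilateral with neighbors $o,i,j,i'$ in cyclic order, and that $F_w\cap F_j$ is not horizontal. We claim that
\begin{equation}\label{eq:quad}
 \lambda_i+\lambda_{i'}\in\Z\lambda_w\qquad\text{and}\qquad x_i<T\ \text{ on }F_w.
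\end{equation}
The edges of $F_w$ on $F_o$ and $F_j$ are not parallel, so those on $F_i$ and $F_{i'}$ are. This gives the first assertion. Along $F_w\cap F_j$, the function $x_i$ runs through all its values on $F_w$. A primitive step along this edge changes $x_i$ by $1$ and changes $z$ by a non-zero integer. The total change in $z$ is less than $T$, because the edge misses $F_o$. This proves the second assertion.

\emph{Step 4: either $x_a<T$ on $P$ or $x_b<T$ on $P$.} First let the angle of $U$ be $\pi$, and let $F_w$ and $F_{w'}$ be the outer facets meeting $F_o$ and $F_{o'}$. Since $ab$ is not an edge of $K$, the neighbors of $w$ are $o,a,w',b$. By (b), we may apply \eqref{eq:quad}. As $\bar\lambda_a+\bar\lambda_b=0$, we get $\lambda_a+\lambda_b=0$. So $x_a+x_b$ is constant on $P$. Evaluating on $F_w\cap F_b$ shows that the constant is less than $T$.

Now let the angle exceed $\pi$. Suppose that $F_o$ and $F_{o'}$ each meet just one outer facet, $F_w$ and $F_{w'}$ respectively. The slice found in Step 2 shows that the third outer facet $F_j$ meets $F_a$ and $F_b$, and that its ray differs from that of $F_w$ and $F_{w'}$. Since $ab$ is not an edge, $j$ is adjacent to all of $a,w,b,w'$. Applying \eqref{eq:quad} to $F_w$ and $F_{w'}$ gives
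\[
 \lambda_a+\lambda_b\in\Z\lambda_w\cap\Z\lambda_{w'}=0.
\]
This is impossible, as the angle is not $\pi$.

We may therefore assume that $F_o$ meets one outer facet $F_w$ and that $F_{o'}$ meets two, in the order $a,j,j',b$. The pentagon $a,j,j',b,w$ in $K$ is triangulated without interior vertices and without the diagonal $ab$. So $w$ is adjacent to one or both of $j$ and $j'$.

If $w$ is adjacent to just one of them, then $F_w$ is a quadrilateral. By (b) and \eqref{eq:quad}, we have $\lambda_a+\lambda_b+q\lambda_w=0$ for an integer $q$. Here $q>0$, since $\bar\lambda_a,\bar\lambda_b,\bar\lambda_w$ positively span the plane. The function $x_a+x_b+qx_w$ is constant, and its value on $F_w\cap F_b$ is less than $T$. So $x_a<T$ on $P$.

If $w$ is adjacent to both, then $F_j$ and $F_{j'}$ are quadrilaterals. Let $F_t$ be the unique inner facet. The quadrilateral $F_o$ has parallel edges, so $\bar\lambda_t=-\bar\lambda_w$. By (b), neither $\bar\lambda_j$ nor $\bar\lambda_{j'}$ equals $\bar\lambda_w$. Hence a pair of opposite normals of the pentagon $F_{o'}$ must be $\bar\lambda_a,\bar\lambda_{j'}$ or $\bar\lambda_b,\bar\lambda_j$. By symmetry, assume the former. Apply \eqref{eq:quad} to $F_j$, whose neighbors are $o',a,w,j'$. It gives $\lambda_a+\lambda_{j'}=0$, and it shows that the constant $x_a+x_{j'}$ is less than $T$. This completes Step 4.

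\emph{Step 5: conclusion.} Let $F_t$ be an inner facet. It is a trapezoid with two horizontal edges and two side neighbors $t',t''$. The vector $\bar\lambda_t$ is parallel to neither $\bar\lambda_a$ nor $\bar\lambda_b$. So a primitive horizontal step in $F_t$ changes both $x_a$ and $x_b$ by non-zero integers. By Step 4, the lattice lengths $\ell_0$ and $\ell_T$ of the horizontal edges lie in $(0,T)$.

There are integers $p,s$ with
\[
 \lambda_{t'}+\lambda_{t''}=p\lambda_t+s\lambda_v.
\]
On each horizontal edge of $F_t$, the function $x_{t'}+x_{t''}$ equals the length of that edge. Thus $\ell_T-\ell_0=sT$, which forces $s=0$.

Steps 2--5 have used only projectivity, non-singularity and the position of the permanent rays. They therefore apply to $\lambda^c$ as well, where $s$ is replaced by $s+c_{t'}+c_{t''}-pc_t$. Hence $c_{t'}+c_{t''}=pc_t$, which says that $c$ does not bend along the ray of $F_t$. So $c$ bends at most along the two rays bounding $U$. It is then convex or concave, a contradiction.
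\end{proof}

The following case is left.

\begin{question}
Does Question~\ref{q} have a positive answer when $\Pic(K)=5$ and $\dim K\ge3$?
\end{question}

The proof of Proposition~\ref{prop:four} uses only the bound $r\le3$. By \eqref{eq:r}, a counterexample of Picard number five must have $|A|=\dim L+1$. That is, the cones contained in $L$ must form the fan of a projective space.

\section{Application: Iterated wedges}\label{sec:iter}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Let $k-\frac12=p_0>p_1>\dots>p_k>0$, let $\epsilon\in\{0,e_1,\dots,e_k\}\subset\Z^k$, and let $R$ be large. Over the rectangle $0\le x\le p_0$, $0\le z\le1$, define $P(\epsilon)$ by
\[
 \sum_{j=1}^k\max(0,\ p_j+\epsilon_jz-x)\le y\le R+\min\bigl(0,\ x-kz+\tfrac14\bigr).
\]
Label the four sides and the two ceiling facets by $1,\dots,6$ as in Example~\ref{ex:six}. The only change in their normals is that now $\lambda_6=(1,-1,-k)$. The floor consists of facets $a_0,\dots,a_k$, and $a_j$ has normal $(j,1,-\epsilon_1-\dots-\epsilon_j)$.

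The crease of the ceiling joins the sides $x=0$ and $x=p_0$. Suppose that $\epsilon=0$, or that $\epsilon=e_l$ and $p_{l-1}-p_l>1$. Then the creases of the floor are disjoint segments from $z=0$ to $z=1$ that avoid those two sides. In all these cases $P(\epsilon)$ is simple, with vertices $135$, $145$, $236$, $246$, $356$, $456$ and
\[
 \{i,4,a_0\},\quad\{i,a_{j-1},a_j\},\quad\{i,a_k,3\}\qquad(i=1,2,\ \ 1\le j\le k).
\]

Only the cones $356$ and $456$ are singular. Put $b_j=(1,-1,-j)$ and $b'_j=(0,-1,-j)$, so that $b_k=\lambda_6$ and $b'_0=\lambda_5$. Perform star subdivisions at $b_1,\dots,b_{k-1}$, which are interior to $356$, and then at $b'_{k-1},\dots,b'_1$, which are interior to $456$. The two cones are replaced by
\begin{gather*}
 \{3,5,b_1\},\quad\{3,b_j,b_{j+1}\},\quad\{5,b_j,b_{j+1}\},\\
 \{4,6,b'_{k-1}\},\quad\{4,b'_{j-1},b'_j\},\quad\{6,b'_{j-1},b'_j\}
\end{gather*}
for $1\le j\le k-1$, and these are all non-singular. We obtain a sphere $K$ with $3k+5$ vertices. Edges and non-edges among the old vertices are unchanged.

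Let $\lambda$ be the resulting fan for $\epsilon=0$. Let $c^l$ take the value $-1$ at $a_l,\dots,a_k$ and the value $0$ elsewhere. It is a shear at $1$, since every triangle containing some $a_j$ contains $1$ or $2$. The resulting fan for $\epsilon=e_l$ is $\lambda^{c^l}$. We show that $\Sigma(c^1,\dots,c^k)$ has the required properties.

Let $I\subset[k]$ have $k-1$ elements. Since $p_0>k-1$, the $p_j$ can be chosen with $p_{l-1}-p_l>1$ for all $l\in I$. The constant terms in the inequalities of $P(e_l)$ do not depend on $l$. They form a vector $h$ with $h_1=0$ that is ample for the normal fans of all $P(e_l)$, $l\in I$. At each star subdivision, give the new ray a value slightly below the value interpolated from $h$. This preserves ampleness, and one choice works for all $l\in I$ because the subdivided cones do not depend on $l$. By Proposition~\ref{prop:common}, every projection to $K[k-1]$ is projective.

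Now suppose that some $h$ with $h_1=0$ is ample for all $k$ fans $\lambda^{c^l}$. Apply Lemma~\ref{lem:ineq} to $k\lambda_1+\lambda_6=\lambda_3+\lambda_5$ and $k\lambda_2+\lambda_5=\lambda_4+\lambda_6$, and add. This gives
\begin{equation}\label{eq:narrow}
 kh_2>h_3+h_4.
\end{equation}
Put $\delta_0=-h_4$ and $\delta_l=h_{a_l}-h_{a_{l-1}}$. In the fan $\mu=\lambda^{c^l}$ we have
\[
 \mu_4+\mu_{a_1}=\mu_{a_0}+\mu_2\quad(l=1),\qquad
 \mu_{a_{l-2}}+\mu_{a_l}=2\mu_{a_{l-1}}+\mu_2\quad(l\ge2).
\]
So $\delta_l-\delta_{l-1}>h_2$ for every $l$, and hence $\delta_k+h_4>kh_2$. For $l=1$ we also have $\mu_3+\mu_{a_{k-1}}=\mu_{a_k}$, so $h_3>\delta_k$. Together these contradict \eqref{eq:narrow}. Thus $\Sigma(c^1,\dots,c^k)$ is not projective.

The last assertion follows from Radon's argument for Helly's theorem. Let $K$ now be arbitrary, and let $(K[k],\Lambda)$ be a non-singular fan with $k>\Pic(K)$ whose $k$ projections to $K[k-1]$ are projective. Real vectors on the vertices of $K[k]$, taken modulo linear forms, form a space of dimension $\Pic(K)$. In this space, let $\mathcal A_j$ be the convex cone defined by the ampleness inequalities at the maximal faces that contain every $v_l$ with $l\ne j$.

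Since $\proj_{v_l}\Lambda$ is projective, there is $h^l\in\bigcap_{j\ne l}\mathcal A_j$ for each $l$. These $k$ classes satisfy a non-trivial relation $\sum_l\alpha_lh^l=0$. By completeness there is a relation $\sum_i\beta_i\Lambda(i)=0$ with all $\beta_i>0$, and the form $h\mapsto\sum_i\beta_ih_i$ is positive on each $\mathcal A_j$. So the $\alpha_l$ take both signs. The class
\[
 \sum_{\alpha_l>0}\alpha_lh^l=\sum_{\alpha_l<0}|\alpha_l|h^l
\]
lies in every $\mathcal A_j$, because $h^j$ is absent from at least one side. It is therefore ample, and the fan is projective.
\end{proof}

\end{document}
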